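\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Firey's conjecture for generic non-convex stones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the final shape of a generic non-convex stone in Firey's model of abrasion, that is, under the convexified Gauss curvature flow of Ishii and Mikami. In every dimension and for every $\alpha<1$, the smooth bounded open sets which become convex and then shrink to a round point are open and dense in the $C^{1,\alpha}$ topology. The stones may have any topological type. A stone has this fate exactly when one of its interior points survives until the extinction time, and the exceptions cannot be removed from one-parameter families.
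\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed convex hypersurfaces in $\R^{n+1}$, $n\ge1$, move by the \emph{Gauss curvature flow} (GCF) when their position vector obeys
\begin{equation}\label{eq-gcf}
\partial_tX=-K\nu .
\end{equation}
Here $K$ is the Gauss curvature and $\nu$ is the outer unit normal.

\smallskip

W. Firey \cite{Fi} derived \eqref{eq-gcf} in 1974 for a convex stone which is struck by an abrasive plane from uniformly distributed directions. Taking existence and regularity for granted, he proved that centrally symmetric stones in $\R^3$ end as round points, and he conjectured that the symmetry is unnecessary. K. Tso \cite{Ts} constructed the flow for smooth strictly convex data and showed that it contracts to a point. The point is round by the work of M. Gage and R. Hamilton \cite{GH} when $n=1$, and by B. Andrews' solution of Firey's conjecture \cite{An} when $n=2$. In higher dimensions P. Guan and L. Ni \cite{GN} proved convergence to a self-similar solution. This was identified as the sphere by K. Choi and P. Daskalopoulos \cite{CD}; see also their paper with S. Brendle \cite{BCD}.

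\smallskip

All these results assume that the stone is convex from the start. Otherwise \eqref{eq-gcf} is not parabolic. It is also the wrong model, because a plane touches a stone only on the boundary of its convex hull. H. Ishii and T. Mikami \cite{IM1,IM2,IM3} introduced the appropriate extension, the \emph{convexified Gauss curvature flow}. In this flow the points on the boundary of the convex hull move with speed $K$, and all other points are at rest. They proved existence and uniqueness theorems for graphs \cite{IM1} and for level sets \cite{IM2}, and they obtained the flow of bounded open sets as the limit of a random wearing process \cite{IM3}. To our knowledge, Firey's question about the final shape has remained open in this setting.

\smallskip

One cannot expect the answer which M. Grayson \cite{Gr} found for the curve shortening flow, where every embedded closed curve becomes round. The convexified flow is nonlocal, it does nothing to fill a dent, and it can cut a stone into pieces. We will see that there are smooth stones, even topological balls, which never become convex. It is therefore natural to ask about generic stones, as T. Colding and W. Minicozzi \cite{CM} and O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze \cite{CCMS} did for the mean curvature flow. We show that a generic stone does end as a single round point.

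\smallskip

By a \emph{stone} we mean a non-empty bounded open set $\Om\subset\R^{n+1}$, and $\hat\Om$ denotes its closed convex hull. We write $|\cdot|$ both for Lebesgue measure and for the standard measure on $\Sn$, and we put $\omega_n=|\Sn|$. If $M$ is a non-empty compact convex set, then for almost every $\nu\in\Sn$ the function $\la\cdot,\nu\ra$ has a unique maximum point $X_M(\nu)$ in $M$. The \emph{Gauss curvature measure} of $M$ is
\[
\kappa_M(A):=|\{\nu\in\Sn: X_M(\nu)\in A\}| .
\]
We use the weak formulation of the flow (cf.\ \cite{IM3}), with time normalized as in \eqref{eq-gcf}.

\begin{definition}[Convexified Gauss curvature flow]\label{def-flow}
Let $\Om$ be a stone and $T:=|\Om|/\omega_n$. The \emph{flow} of $\Om$ is the non-increasing family of stones $\Om_t$, $t\in[0,T)$, such that $\Om_0=\Om$, $\Om_t=\Om\cap\conv\Om_t$, and
\begin{equation}\label{eq-weak}
|\Om_t\cap A|=\int_t^T\kappa_{\hat\Om_s}(A)\,ds\qquad\text{for every Borel set }A\subset\R^{n+1}.
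\end{equation}
The \emph{core} of $\Om$ is the non-empty compact convex set $Z(\Om):=\bigcap_{t<T}\hat\Om_t$.
\end{definition}

The flow exists and is unique; see Proposition \ref{prop-flow}. If $\Om_t$ is disconnected, its pieces keep their positions and are worn as one body.

\begin{definition}
A stone $\Om$ is \emph{eventually round} if there are $t_0<T$ and $p\in\R^{n+1}$ with the following properties. For $t\in[t_0,T)$ the sets $\Om_t$ are convex, and their boundaries form a smooth strictly convex solution of \eqref{eq-gcf}. Moreover,
\[
\big((n+1)(T-t)\big)^{-\frac1{n+1}}(\partial\Om_t-p)\to\Sn\quad\text{smoothly, as }t\to T .
\]
\end{definition}

We begin with a \emph{criterion} which needs no regularity of the stone.

\begin{theorem}[Criterion for roundness]\label{thm-criterion}
For every stone $\Om$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The core $Z(\Om)$ meets $\Om$.
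\item $\Om_t$ is convex for some $t<T$.
\item $\Om$ is eventually round.
\end{enumerate}
In particular, if $\Om$ is invariant under a group of isometries whose only common fixed point is $o$, then $\Om$ is eventually round if and only if $o\in\Om$.
\end{theorem}

Thus every centrally symmetric stone which contains its center becomes round, while a solid torus of revolution never does.

\smallskip

Our main result concerns \emph{generic stones}. A stone is \emph{smooth} if it equals $\{F>0\}$ for a \emph{defining function} $F$. This means that $F\in C^\infty(\R^{n+1})$, $\|F\|_{C^2}<\infty$, $\limsup_{|x|\to\infty}F<0$, and $DF\ne0$ on $\{F=0\}$. The $C^{1,\alpha}$ topology on smooth stones is defined as usual, by writing nearby boundaries as normal graphs.

\begin{theorem}[Generic stones become round]\label{thm-main}
For every $n\ge1$ and $\alpha\in[0,1)$, the eventually round stones form an open and dense subset of the smooth stones in $\R^{n+1}$ in the $C^{1,\alpha}$ topology. Moreover, for every smooth stone $\{F>0\}$ there are defining functions $F_j$ of eventually round stones with
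\begin{equation}\label{eq-main}
\|F_j-F\|_{C^1}\to0\qquad\text{and}\qquad \sup|D^2F_j|\le C(n)\sup|D^2F| .
\end{equation}
\end{theorem}

Finally, the \emph{exceptional stones} cannot be avoided in families.

\begin{theorem}[Exceptional stones]\label{thm-exception}
For every $n\ge1$ there is a smooth family $\Om^s$, $s\in[-1,1]$, of smooth stones diffeomorphic to a ball with the following property. Every continuous family which is sufficiently $C^1$ close to it contains a stone that is not eventually round.
\end{theorem}

\begin{remark}
Our perturbations keep the curvature bounded, but they do not make its change small. We do not know whether density holds in the $C^2$ topology.
\end{remark}

\smallskip

The paper is arranged as follows. Section \ref{sec-prelim} contains the basic properties of the flow and of the core, together with the results on convex hypersurfaces that we quote.

In Section \ref{sec-round} we localize the monotonicity of Firey's entropy to a subset of the normal directions, and we deduce Theorem \ref{thm-criterion}.

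In Section \ref{sec-perturb} we consider a stone which is strictly convex near an extreme point of its core. We show that a small bump makes the piece of the stone at this point outlive all the others.

In Section \ref{sec-generic} we produce such an extreme point by a fixed point argument, which completes the proof of Theorem \ref{thm-main}. Here we use a ball packing of M. Henk and C. Zong \cite{HZ}. Theorem \ref{thm-exception} is proved in Section \ref{sec-exception}.

\section{Preliminaries}\label{sec-prelim}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $|D^2F|$ for the operator norm. A \emph{convex body} is a compact convex set with non-empty interior. The support function of a non-empty compact convex set $M$ is $h_M(v)=\max_{x\in M}\la x,v\ra$. We will use three elementary facts:
\begin{itemize}
\item $X_M(\nu)$ is an extreme point of $M$;
\item $M=\conv(\spt\kappa_M)$;
\item if $M_j\to M$ in the Hausdorff distance, then $X_{M_j}\to X_M$ almost everywhere.
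\end{itemize}
A monotone family of compact convex sets is continuous at all but countably many times, as one sees from its mean width.

Along a flow, $h_t$, $X_t$ and $\kappa_t$ refer to $\hat\Om_t$. Note that $\conv\Om_t=\inte\hat\Om_t$ and $X_t(\nu)\in\ol{\Om_t}\setminus\Om_t$. Equation \eqref{eq-weak} says that the map $(s,\nu)\mapsto X_s(\nu)$ pushes $ds\,d\nu$ on $(t,T)\times\Sn$ forward to Lebesgue measure on $\Om_t$. In particular,
\begin{equation}\label{eq-vol}
|\Om_t|=\omega_n(T-t).
\end{equation}

Existence and uniqueness of the flow go back to \cite{IM3}. We give a short proof which includes the stability estimate that we need. The comparison of normal images in (ii) follows Bogachev--Kolesnikov \cite{BK}. For convex flows, (ii) is proved in this way by Wang--Zhu \cite[Lemma 2.4]{WZ}.

\begin{proposition}\label{prop-flow}
Let $\Om$ and $\Om'$ be stones.
\begin{enumerate}[\upshape(i)]
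\item $\Om$ has exactly one flow.
\item $|\Om_t\setminus\Om'_t|\le|\Om\setminus\Om'|$ for $t<\min(T,T')$.
\item If $\Om\subset\Om'$, then $\Om_t\subset\Om'_t$ and $|\Om'_t\setminus\Om_t|=|\Om'\setminus\Om|$ for $t<T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a flow. Fix an equidistributed sequence $\nu_j\in\Sn$. Given $k$, put $M^k_0=\hat\Om$, $M^k_k=\emptyset$, and
\[
M^k_j=M^k_{j-1}\cap\{\la x,\nu_j\ra\le a^k_j\},\qquad 1\le j<k,
\]
where $a^k_j$ is chosen so that $|\Om\cap M^k_j|=(1-j/k)|\Om|$. Let $\sigma_k$ be the image of Lebesgue measure on $\Om$ under the map which sends $x\in M^k_{j-1}\setminus M^k_j$ to $(x,jT/k,\nu_j)$.

By the selection theorems of Helly and Blaschke, a subsequence of $M^k_{\lfloor kt/T\rfloor}$ converges for each $t\in(0,T)$ to a compact convex set $M(t)$, which is non-increasing in $t$. We may assume that $\sigma_k$ converges weakly to a measure $\sigma$. Its $x$-marginal is Lebesgue measure on $\Om$, and by equidistribution its $(t,\nu)$-marginal is $dt\,d\nu$. If $(x,t,\nu)\in\spt\sigma$ and $0<t'<t<t''<T$, then $x\in M(t')$ and $\la x,\nu\ra\ge h_{M(t'')}(\nu)$. Hence $x=X_{M(t)}(\nu)$ for $\sigma$-almost every $(x,t,\nu)$, and so
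\[
|\Om\cap A|=\int_0^T\kappa_{M(s)}(A)\,ds .
\]
Define $\Om_t=\Om\cap\inte M(t)$ for $t>0$. Then $\Om_t=\Om\cap\conv\Om_t$. The measure $\kappa_{M(s)}$ vanishes on $\inte M(t)$ if $s\le t$, and it is carried by $M(t)$ if $s\ge t$. Since $|\partial M(t)|=0$, we get $|\Om_t\cap A|=\int_t^T\kappa_{M(s)}(A)\,ds$. This implies $M(s)\subset\hat\Om_t\subset M(t)$ for almost every $s>t$. Therefore $\hat\Om_t=M(t)$ at each continuity time, and \eqref{eq-weak} holds.

\smallskip

Next we prove (ii) for any two flows. Put $u(x)=\sup\{t:x\in\Om_t\}$ on $\Om$ and $u=0$ elsewhere, and define $u'$ likewise. For almost every $(s,\nu)$, the point $X_s(\nu)$ lies in $\Om_t$ for all rational $t<s$, and it does not lie in $\Om_s$. So $u(X_s(\nu))=s$ almost everywhere, and $\Om_t=\{u>t\}$ up to a null set. Consequently
\begin{align*}
|\Om_t\setminus\Om'_t|&=|\{u'=0<u\}|+|\{0<u'\le t,\ u'<u\}|-|\{u'<u\le t\}|\\
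&=|\Om\setminus\Om'|+\int_0^t\Big(|\{\nu:u(X'_s(\nu))>s\}|-|\{\nu:u'(X_s(\nu))<s\}|\Big)ds .
\end{align*}
Let $s>0$ be a continuity time of $\hat\Om'_s$, and suppose that $u(X'_s(\nu))>s$. Then $X'_s(\nu)$ lies in the open set $\Om_s$, so $h'_s(\nu)<h_s(\nu)$. Hence $X_s(\nu)\notin\hat\Om'_r$ for some $r<s$, which gives $u'(X_s(\nu))<s$. The integrand is therefore non-positive, and (ii) follows.

If $\Om\subset\Om'$, the open set $\Om_t\setminus\hat\Om'_t$ is null by (ii), hence empty. Thus $\Om_t\subset\Om'\cap\inte\hat\Om'_t=\Om'_t$. Together with \eqref{eq-vol} this proves (iii), and (iii) implies uniqueness.
\end{proof}

By uniqueness, the flow commutes with isometries and, after a change of time, with dilations. Also, $t\mapsto\Om_{t_0+t}$ is the flow of $\Om_{t_0}$. The next lemma says that outlying material of small volume is worn away before the extinction time.

\begin{lemma}\label{lem-dust}
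Given $R,\delta>0$, there is $c=c(n,R,\delta)>0$ with the following property. Let $\Om\subset B_R$ be a stone and let $M\subset\ol B_R$ be non-empty, compact and convex. If $|\Om_t\setminus M|<c\,(T-t)$ for some $t\in[0,T)$, then $Z(\Om)\subset M+B_\delta$.
\end{lemma}

\begin{proof}
Let $c$ be the measure of a cap $\{\nu\in\Sn:|\nu-e|<\delta/(2R)\}$, $e\in\Sn$. Suppose that $x\in Z(\Om)\setminus(M+B_\delta)$, and choose $e$ with $\la x,e\ra\ge h_M(e)+\delta$. For all $\nu$ in the cap around $e$ and all $s<T$, we have $h_s(\nu)\ge\la x,\nu\ra>h_M(\nu)$, and so $X_s(\nu)\notin M$. Now \eqref{eq-weak} gives $|\Om_t\setminus M|\ge c\,(T-t)$.
\end{proof}

\begin{lemma}\label{lem-core}
Let $\Om$ be a stone and $Z=Z(\Om)$.
\begin{enumerate}[\upshape(i)]
\item Every neighborhood of $Z\cap\ol\Om$ contains $\ol{\Om_t}$ for $t$ close to $T$, and $Z=\conv(Z\cap\ol\Om)$. In particular, the extreme points of $Z$ lie in $\ol\Om$.
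\item Let $\Om^j$ be stones in a fixed ball with $|\Om^j\triangle\Om|\to0$. Then every neighborhood of $Z$ contains $Z(\Om^j)$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact sets $\hat\Om_t\cap\ol\Om$ contain $\ol{\Om_t}$ and have convex hull $\hat\Om_t$. They decrease to $Z\cap\ol\Om$, so they converge to it in the Hausdorff distance. This proves (i).

Given $\delta>0$, fix $t<T$ with $\hat\Om_t\subset Z+B_\delta$. By Proposition \ref{prop-flow} we have $|\Om^j_t\setminus\hat\Om_t|\to0$, while $T_j-t\to T-t>0$. Lemma \ref{lem-dust} gives $Z(\Om^j)\subset Z+B_{2\delta}$ for large $j$.
\end{proof}

For a smooth strictly convex solution of \eqref{eq-gcf}, the map $(s,\nu)\mapsto X_s(\nu)$ has Jacobian $K\cdot K^{-1}=1$. Since the solution contracts to a point, the enclosed regions satisfy Definition \ref{def-flow}. If $\Om$ is any convex stone, then every $\Om_t$ is convex. By Proposition \ref{prop-flow} (iii), $\partial\Om_t$ is the limit of the smooth solutions which start from smooth strictly convex stones increasing to $\Om$. It is therefore the weak solution of the GCF considered in \cite{CCD}. We will use the following known results.

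\begin{theorem}\label{thm-known}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item \textup{(\cite{Ts,GH,An,GN,CD,BCD})} A convex stone with smooth boundary of positive curvature is eventually round.
\item \textup{(B. Choi, K. Choi and Daskalopoulos \cite[Proposition 2.8]{CCD})} Let $\Om$ be a convex stone, $0<t<T$ and $x\in\partial\Om_t\setminus\partial\Om$. Then the flow is a smooth solution of \eqref{eq-gcf} with positive curvature near $(x,t)$.
\item \textup{(\cite[Section 2]{GN}, \cite[Lemma 2.5]{AGN})} For a convex body $M$, the function $z\mapsto\int_{\Sn}\log(h_M(\nu)-\la z,\nu\ra)\,d\nu$ has exactly one maximum point in $M$, and this point lies in $\inte M$.
\end{enumerate}
\end{theorem}

\section{Convergence to a round point}\label{sec-round}

In this section we prove Theorem \ref{thm-criterion}. We write
\[
\ell(t):=(T-t)^{\frac1{n+1}} .
\]
Our tool is a version of the entropy monotonicity of \cite{Fi,GN}. It needs no smoothness, and it applies to a convex piece of $\hat\Om_t$ which is responsible for only some of the normal directions.

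\begin{lemma}[Localized entropy inequality]\label{lem-entropy}
Let $\Om_t$ be a flow and let $N\subset\Sn$ be a Borel set with $|N|>0$. Let $M_t\subset\hat\Om_t$, $t\in[t_0,T)$, be a non-increasing family of convex bodies such that $h_{M_t}=h_t$ on $N$. Then, for $t_0\le t_1<t_2<T$ and $z\in\inte M_{t_2}$,
\begin{equation}\label{eq-entropy}
\int_N\log\frac{h_{t_1}(\nu)-\la z,\nu\ra}{h_{t_2}(\nu)-\la z,\nu\ra}\,d\nu\ \ge\ \frac{|N|^2}{n+1}\int_{t_1}^{t_2}\frac{dt}{|M_t|}.
\end{equation}
If moreover $|M_t|\le\Lambda|N|(T-t)$ on $[t_0,T)$, then $\diam M_t\le C\ell(t)^{1/\Lambda}$ with $C$ independent of $t$.
\end{lemma}

\begin{proof}
Take $z=0$. The function $\Phi(t)=\int_N\log h_t\,d\nu$ is finite and non-increasing on $[t_0,t_2]$. Fix $t<t_2$ at which it is differentiable, and define
\[
g(x)=-\log\inf\{a>0:x\in aM_t\}\ \ge0,\qquad x\in M_t .
\]
For $a>0$ we have $|\{g<a\}|=|M_t\setminus e^{-a}M_t|\le(n+1)a|M_t|$.

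Let $t<s<t+\e<t_2$. For almost every $\nu\in N$, the maximum point $X_s(\nu)$ is unique, so it lies in $M_s\subset M_t$. Hence $h_s(\nu)=\la X_s(\nu),\nu\ra\le e^{-g(X_s(\nu))}h_t(\nu)$. Let $\sigma$ be the image of $ds\,d\nu$ on $(t,t+\e)\times N$ under $X$. It has mass $\e|N|$, and by \eqref{eq-weak} it is dominated by Lebesgue measure on $M_t$. Therefore
\begin{align*}
\int_t^{t+\e}\big(\Phi(t)-\Phi(s)\big)\,ds&\ge\int g\,d\sigma\\
&\ge\int_0^\infty\big(\e|N|-(n+1)a|M_t|\big)_+\,da=\frac{\e^2|N|^2}{2(n+1)|M_t|}.
\end{align*}
Letting $\e\to0$ gives $-\Phi'(t)\ge|N|^2/((n+1)|M_t|)$. Since $\Phi$ is monotone, $\Phi(t_1)-\Phi(t_2)\ge-\int_{t_1}^{t_2}\Phi'$, and \eqref{eq-entropy} follows.

For the last assertion, choose $x,y\in M_t$ at distance $d=\diam M_t$, and put $e=(x-y)/d$. Let $z$ be the midpoint between $(x+y)/2$ and an interior point of $M_t$. Then
\[
h_t(\nu)-\la z,\nu\ra\ge\tfrac d4|\la e,\nu\ra|\qquad\text{and}\qquad h_{t_0}(\nu)-\la z,\nu\ra\le\diam\Om .
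\]
The function $\log|\la e,\nu\ra|$ is integrable on $\Sn$. So \eqref{eq-entropy} on $[t_0,t]$ yields $C-\log d\ge\Lambda^{-1}\log(\ell(t_0)/\ell(t))$.
\end{proof}

We next treat convex stones without regularity. Flat sides may persist for a while \cite{Ha}, so one has to check that the flow leaves the initial boundary before it disappears. This is a standard use of the entropy (cf.\ \cite{GN} and \cite[Proposition 2.1]{WZ}), and we include the argument.

\begin{proposition}\label{prop-convex}
Every convex stone is eventually round.
\end{proposition}

\begin{proof}
Lemma \ref{lem-entropy} applies with $N=\Sn$, $M_t=\hat\Om_t$ and $\Lambda=1$. Thus $\diam M_t\le C\ell(t)$, and after a translation $Z(\Om)=\{0\}$. For a convex body $M$ and $z\in M$, put
\[
\mathcal E(M,z)=\frac1{\omega_n}\int_{\Sn}\log(h_M(\nu)-\la z,\nu\ra)\,d\nu-\frac{\log|M|}{n+1}.
\]
This quantity is invariant under dilations of the pair $(M,z)$. Let $z_t\in\inte M_t$ be the maximum point of $\mathcal E(M_t,\cdot)$. By \eqref{eq-entropy} and \eqref{eq-vol},
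\[
\mathcal E(M_t,z_t)\ge\mathcal E(M_t,z_s)\ge\mathcal E(M_s,z_s)\qquad\text{for }t<s .
\]
So $\mathcal E(M_t,z_t)$ decreases to some $\mathcal E_\infty\in[-\infty,\infty)$. Since $z_s\to0$, Fatou's lemma gives $\mathcal E(M_t,0)\ge\mathcal E_\infty$ for every $t$.

Along a sequence $t_j\to T$, the bodies $M_{t_j}/\ell(t_j)$ converge to a convex body $M\ni0$ of volume $\omega_n$. By Fatou's lemma again, $\mathcal E(M,0)\ge\mathcal E_\infty$. On the other hand, for $z\in\inte M$,
\[
\mathcal E(M,z)=\lim_j\mathcal E(M_{t_j},\ell(t_j)z)\le\mathcal E_\infty .
\]
Theorem \ref{thm-known} (c) now shows that $0\in\inte M$. Hence $0\in\inte M_{t_j}\subset\Om$ for large $j$. It follows that $M_t\subset\Om$ for $t$ close to $T$, and we conclude by Theorem \ref{thm-known} (b) and (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Assume (i), and choose $x\in Z(\Om)$ and $r>0$ with $\ol B_r(x)\subset\Om$. Put $\theta=r/\diam\Om$. Since $x\in\hat\Om_t$, we have
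\[
x+\theta(\conv\Om_t-x)\subset\Om\cap\conv\Om_t=\Om_t .
\]
Thus $|\hat\Om_t|\le\theta^{-n-1}\omega_n(T-t)$. Lemma \ref{lem-entropy} with $N=\Sn$ and $M_t=\hat\Om_t$ shows that $\diam\hat\Om_t\to0$. For $t$ close to $T$ we get $\hat\Om_t\subset B_r(x)\subset\Om$, so $\Om_t=\conv\Om_t$. This proves (ii).

Proposition \ref{prop-convex} shows that (ii) implies (iii). If (iii) holds, then $p\in\Om_t$ for all $t$, so $Z(\Om)=\{p\}\subset\Om$.

For the last assertion, note that the group preserves $Z(\Om)$ and so fixes its circumcenter. Hence $o\in Z(\Om)$. If $o\in\Om$, then (i) holds. Conversely, (iii) gives $Z(\Om)=\{o\}\subset\Om$.
\end{proof}

\section{Perturbation at a convex extreme point}\label{sec-perturb}

The goal of this section is the following statement.

\begin{proposition}\label{prop-tip}
Let $\Om=\{F>0\}$ be a smooth stone. Suppose that $D^2F$ is negative definite at some extreme point of $Z(\Om)$. Then for every $\e>0$ there is a defining function $F'$ with $\|F'-F\|_{C^2}<\e$ such that $\{F'>0\}$ is eventually round.
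\end{proposition}

We first \emph{describe the idea}. At a late time $t_0$, the part of the stone near the extreme point is a separate convex piece. Lemma \ref{lem-entropy} shows that it has size about $\ell=\ell(t_0)$ in all directions. Without destroying its convexity, we can add to it a bump of volume about $\ell^{n+2}$. We hide the bump inside $\hat\Om_{t_0}$, so that it has no effect before time $t_0$. Afterwards the enlarged piece is hit from more directions than before. However, the extra wear is at most about $\ell^{n+2+\frac1{n+1}}$. So at time $T$ almost all of the remaining volume is in this piece, and the rest of the stone disappears first.

\begin{proof}[Proof of Proposition \ref{prop-tip}]
We may assume that $\Om$ is not eventually round and that the extreme point is the origin. Write $Z=Z(\Om)$. By Theorem \ref{thm-criterion} and Lemma \ref{lem-core}, we have $F\le0$ on $Z$ and $F(0)=0$. Fix $r\in(0,1)$ such that $D^2F<0$ on $\ol B_{3r}$. Then $\Om\cap B_{3r}$ is convex. A point $x\ne0$ of $Z\cap\ol\Om\cap B_{3r}$ would give $F(x/2)>0$, which is impossible. Hence
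\[
Z\cap\ol\Om=\{0\}\cup Y_0,\qquad Y_0\text{ compact},\quad Y_0\cap B_{3r}=\emptyset .
\]
The set $Y_0$ is not empty, since otherwise $\Om_t=(\Om\cap B_{3r})\cap\conv\Om_t$ would be convex for $t$ close to $T$. The origin is extreme, so it does not belong to $Y:=\conv Y_0$. Choose $e\in\Sn$ and $\gamma\in(0,r/2)$ with $h_Y(e)\le-3\gamma$. From now on we consider only times so close to $T$ that
\begin{equation}\label{eq-split}
\ol{\Om_t}\subset B_\gamma\cup(Y_0+B_\gamma).
\end{equation}

Let $P_t$ be the closure of the convex set $\Om_t\cap B_r$, and let $Q_t$ be the closed convex hull of $\Om_t\setminus B_r$. Then
\begin{equation}\label{eq-sep}
P_t\subset B_\gamma,\qquad Q_t\subset\{\la x,e\ra\le-2\gamma\}.
\end{equation}
Both sets are non-empty because $\hat\Om_t$ contains $0$ and $Y_0$, and $h_t=\max(h_{P_t},h_{Q_t})$.

\medskip

\noindent\emph{Step 1: the size of $P_t$.} Let $d(t)$ and $\rho(t)$ be the diameter and the inradius of $P_t$. We claim that
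\begin{equation}\label{eq-size}
d(t)=\ell(t)^{1+o(1)}\quad\text{and}\quad\rho(t)=\ell(t)^{1+o(1)},\qquad\text{as }t\to T .
\end{equation}
The set $N_*=\{\nu\in\Sn:h_Y(\nu)<0\}$ is open and non-empty. We have $X_Z=0$ on $N_*$, and $X_Z\in Y_0$ almost everywhere outside $N_*$. Since $\hat\Om_t\to Z$, it follows that $\kappa_t(B_r)\to|N_*|$. By \eqref{eq-weak},
\begin{equation}\label{eq-volP}
|P_t|=(|N_*|+o(1))(T-t).
\end{equation}
Given $\Lambda>1$, choose a compact set $N\subset N_*$ with $\Lambda|N|>|N_*|$. For $t$ close to $T$, Lemma \ref{lem-core} (i) gives $h_{Q_t}<0\le h_t$ on $N$, and so $h_{P_t}=h_t$ on $N$. Lemma \ref{lem-entropy} with $M_t=P_t$ yields $d(t)\le C_\Lambda\ell(t)^{1/\Lambda}$. Every convex body has volume at most its inradius times its surface area, so $|P_t|\le\omega_n\rho(t)d(t)^n$. Since also $\rho(t)\le d(t)$ and $\Lambda>1$ is arbitrary, \eqref{eq-size} follows from \eqref{eq-volP}.

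\medskip

\noindent\emph{Step 2: the bump.} Let $t_0$ be close to $T$, and write $d,\rho,\ell$ for $d(t_0),\rho(t_0),\ell(t_0)$. Constants will not depend on $t_0$, and $o(1)$ will refer to $t_0\to T$.

Choose a ball $B_\rho(z)\subset P_{t_0}$ and a point $y_0\in Y_0$. Let $y$ be the first point outside $\Om$ on the segment from $z$ to $y_0$. The half-open segment $[z,y)$ lies in $\Om\cap\inte\hat\Om_{t_0}=\Om_{t_0}$, so by \eqref{eq-split} it lies in $B_\gamma$. Thus $y\in P_{t_0}$, $F(y)=0$ and $|y-z|<r<\frac12|y_0-z|$. By convexity,
\begin{equation}\label{eq-hidden}
B_{\rho/2}(y)\subset B_r\cap\conv\Om_{t_0}.
\end{equation}
Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Define
\[
F'(x)=F(x)+\beta\rho^2\chi\Big(\frac{x-y}\rho\Big),\qquad\Om'=\{F'>0\}.
\]
We take $\beta>0$ independent of $t_0$ and so small that $\|F'-F\|_{C^2}<\e$, that $F'$ is a defining function, and that $F'$ is concave on $B_{3r}$. The set $A=\Om'\setminus\Om$ satisfies
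\[
B_{\rho/4}(y)\cap\{-\beta\rho^2<F\le0\}\subset A\subset B_{\rho/2}(y)\cap\{-\beta\rho^2<F\le0\}.
\]
Since $|DF|$ is bounded above and below near $\partial\Om$, the volume of $A$ is comparable to $\rho^{n+2}$. So
\begin{equation}\label{eq-mass}
m:=|A|=\ell^{\,n+2+o(1)} .
\end{equation}

We now identify $\Om'_{t_0}$ by an inclusion between sets of equal volume, as in \cite[Section 6]{CCD}. By Proposition \ref{prop-flow} (iii) and \eqref{eq-hidden}, we have $\Om'_{t_0}\supset\Om_{t_0}\cup A$, and both sides have the same volume. The open set $\Om'_{t_0}\setminus\hat\Om_{t_0}$ is therefore empty. So the two stones have the same convex hull at time $t_0$, and
\begin{equation}\label{eq-same}
\Om'_{t_0}=\Om_{t_0}\cup A .
\end{equation}

\medskip

\noindent\emph{Step 3: the extra wear.} For $t\in[t_0,T)$, let $P'_t$ be the closure of $\Om'_t\cap B_r$. This is a convex body containing $P_t$. We have $|P'_t\setminus P_t|\le m$ by Proposition \ref{prop-flow} (iii), and $\diam P'_t\le2d$ by \eqref{eq-same}.

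Let $x\in P'_t$ be a point at maximal distance $\delta(t)$ from $P_t$. If $\delta(t)>0$, contract a largest ball in $P_t$ towards $x$ with ratio $\delta(t)/(4d)$. The image lies in $P'_t\cap\ol B_{\delta(t)/2}(x)$, hence in $P'_t\setminus P_t$. Comparing volumes gives
\begin{equation}\label{eq-delta}
\delta(t)\le C\,\frac{d\,m^{\frac1{n+1}}}{\rho(t)} .
\end{equation}

Put $G=h_{P_t}-h_{Q_t}$. If $X'_t(\nu)\in B_r$, then $X'_t(\nu)\in P'_t$, and so
\[
h_{P_t}(\nu)+\delta(t)\ge h'_t(\nu)\ge h_{Q_t}(\nu).
\]
If $X_t(\nu)\notin B_r$, then $X_t(\nu)\in Q_t$, and so $G(\nu)\le0$. Hence
\[
\kappa'_t(B_r)-\kappa_t(B_r)\le|\{\nu\in\Sn:-\delta(t)\le G(\nu)\le0\}| .
\]
The function $G$ is positively homogeneous of degree one. So the right-hand side is at most $n+1$ times the volume of $\{v\in B_1:-\delta(t)\le G(v)\le0\}$. By \eqref{eq-sep} we have $G(v+se)\ge G(v)+\gamma s$ for $s\ge0$. Thus this set meets each line parallel to $e$ in length at most $\delta(t)/\gamma$, and
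\begin{equation}\label{eq-extra}
\kappa'_t(B_r)-\kappa_t(B_r)\le C\delta(t).
\end{equation}

The measures $\kappa_t$ and $\kappa'_t$ have the same total mass, and by \eqref{eq-same} the two stones agree outside $B_r$ at time $t_0$. Therefore \eqref{eq-weak}, \eqref{eq-delta} and \eqref{eq-extra} give
\begin{equation}\label{eq-outside}
|\Om'_t\setminus B_r|=|\Om_t\setminus B_r|+\int_{t_0}^t\big(\kappa'_s(B_r)-\kappa_s(B_r)\big)\,ds\le|\Om_t|+\eta
\end{equation}
for $t\in[t_0,T)$, where
\[
\eta:=C\,d\,m^{\frac1{n+1}}\int_{t_0}^T\frac{ds}{\rho(s)} .
\]
By \eqref{eq-size}, the last integral equals $\ell^{\,n+o(1)}$. Together with \eqref{eq-mass}, this shows
\[
\frac\eta m=\ell^{\,1+\frac{n+2}{n+1}+n-(n+2)+o(1)}=\ell^{\frac1{n+1}+o(1)}\to0 .
\]

\medskip

\noindent\emph{Step 4: conclusion.} Fix $R$ with $\Om\cup\ol B_r\subset B_R$, and let $c=c(n,R,r)$ be as in Lemma \ref{lem-dust}. Choose $t_0$ with $\eta<cm/(2\omega_n)$, and then $t\in[t_0,T)$ with $|\Om_t|<cm/(2\omega_n)$. Since $T'=T+m/\omega_n$, inequality \eqref{eq-outside} gives $|\Om'_t\setminus\ol B_r|<c\,(T'-t)$. Hence $Z(\Om')\subset B_{2r}$. For $s$ close to $T'$, the set $\Om'_s=(\Om'\cap B_{3r})\cap\conv\Om'_s$ is then convex. By Theorem \ref{thm-criterion}, $\Om'$ is eventually round.
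\end{proof}

\section{Genericity of round points}\label{sec-generic}

By Proposition \ref{prop-tip}, it remains to perturb a given stone so that it is strictly convex at some extreme point of its core. It is not enough to put a small convex hill at an extreme point, because the core moves with the stone. By Lemma \ref{lem-core} it does so upper semicontinuously, but we have no modulus, and jumps occur.

Our \emph{plan} is to cover the boundary with small hills which block the view in every direction. If no extreme point of the core lies on a hill, then the extreme points must form small and widely separated clusters. Given a probability measure $\pi$ which is clustered in this way, we rearrange the hills so that one of them stands at the barycenter of a cluster. A fixed point theorem provides a measure $\pi$ which is carried by (limits of) extreme points of the core of its own stone. The barycenter then lies both in the core and in the stone.

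\smallskip

We start with the hills. Henk and Zong \cite{HZ} proved that, in every dimension and for every $\e>0$, there is a periodic packing of unit balls such that the segments which miss the concentric open balls of radius $\e$ have bounded length. See also \cite[Theorem 1.3]{SW}. Taking $\e=1/2$ and dilating, we obtain a set $\Gamma\subset\R^{n+1}$ and a number $L_0=L_0(n)$ such that
\begin{itemize}
\item distinct points of $\Gamma$ are at distance at least $4$;
\item every segment of length $L_0$ meets $B_1(p)$ for some $p\in\Gamma$.
\end{itemize}
Put $L=2L_0+16$. Fix $H\in C_c^\infty(B_2)$ with $H(x)=4-|x|^2$ for $|x|^2\le7/2$ and $0\le H<1/2$ elsewhere.

\begin{definition}
A \emph{landscape} is a function $\xi=\sum_ja_jH(\cdot-p_j)$, where $a_j\in(0,1]$ and $|p_i-p_j|\ge4$ for $i\ne j$, such that every segment of length $L$ contains a point with $\xi\ge3$. A smooth function $\zeta$ is \emph{admissible} if $\|\zeta-\xi\|_{C^2}<1/8$ for some landscape $\xi$.
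\end{definition}

For example, $\xi_0=\sum_{p\in\Gamma}H(\cdot-p)$ is a landscape. The terms of a landscape have disjoint supports. At a point where $\xi\ge1/2$, the relevant term has $H\ge1/2$ and $a_j\ge1/8$, so $D^2\xi=-2a_jI\le-\frac14I$. Hence every admissible function satisfies
\begin{equation}\label{eq-adm}
\|\zeta\|_{C^2}\le C(n)\qquad\text{and}\qquad D^2\zeta\le-\tfrac18I\ \text{ on }\{\zeta\ge1\}.
\end{equation}

\begin{lemma}\label{lem-gap}
Let $\zeta$ be admissible and let $f\in C^2(\R^{n+1})$ satisfy $|D^2f|\le(10L)^{-2}$. Let $E$ be a compact set such that
\[
f+\zeta=0\ \text{ and }\ \zeta\le1\ \text{ on }E,\qquad f+\zeta\le0\ \text{ on }\conv E .
\]
Then the following hold.
\begin{enumerate}[\upshape(i)]
\item If $E'\subset E$ and $\diam E'\le10L$, then $\zeta\le3/2$ on $\conv E'$.
\item No two points of $E$ have distance in $[L,10L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
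Let $b=\sum\theta_ix_i$ be a convex combination of points of $E'$. We have $f(x_i)\ge-1$ and $|x_i-b|\le10L$. Taylor's formula at $b$ gives $-1\le\sum\theta_if(x_i)\le f(b)+\frac12$. Hence $\zeta(b)\le-f(b)\le3/2$, which is (i). Every segment of length at least $L$ contains a point with $\zeta>2$, so (ii) follows from (i).
\end{proof}

Fix $R>0$. Let $\mathcal P$ be the space of probability measures on $\ol B_R$ with the weak topology. It is convex, compact and metrizable. Let $\mathcal A\subset\mathcal P$ consist of the measures whose support contains no two points with distance in $(L,10L)$. If $\pi_j\to\pi$, then each point of $\spt\pi$ is a limit of points of $\spt\pi_j$. Hence $\mathcal A$ is closed.

For $\pi\in\mathcal A$, the relation $|x-y|\le L$ is an equivalence relation on $\spt\pi$. We call its classes the \emph{clusters} of $\pi$. They are compact, have diameter at most $L$, and are at mutual distance at least $10L$. Their number is therefore at most some $k=k(n,R)$. Each cluster has a positive mass $m_i$ and a barycenter $b_i$ with respect to $\pi$, and $|b_i-b_j|\ge8L$ for $i\neq j$.

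\begin{lemma}[Movable hills]\label{lem-hills}
There is a map $\pi\mapsto\zeta_\pi$ from $\mathcal P$ to the admissible functions, continuous in the $C^2$ norm, such that every $\pi\in\mathcal A$ has a cluster with $\zeta_\pi(b_i)=4$.
\end{lemma}

\begin{proof}
Fix a continuous function $\varphi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,4]$ and $0$ on $[5,\infty)$. For $\pi\in\mathcal A$ and $s\in[0,1]$, put $s_i=s\min(1,km_i)$ and
\begin{align*}
\xi_{\pi,s}={}&\sum_{p\in\Gamma}\Big(1-\sum_i\min(1,2s_i)\,\varphi(|p-b_i|)\Big)H(\cdot-p)\\
&+\sum_i(2s_i-1)_+\,H(\cdot-b_i).
\end{align*}
As $s_i$ increases, we first remove the hills near $b_i$ and then raise a new one at $b_i$. For each $p$, at most one $i$ contributes to the inner sum.

We check that $\xi_{\pi,s}$ is a landscape. The hill at $b_i$ is present only if $s_i>1/2$. In that case all hills with $|p-b_i|\le4$ are absent. So the centers of the hills which are present have mutual distance at least $4$. Next, a segment of length $L$ meets at most one of the balls $\ol B_7(b_i)$. It therefore contains a segment of length $L_0$ which misses all of them. The shorter segment meets $B_1(p)$ for some $p\in\Gamma$, and $|p-b_i|>5$ for all $i$. The hill at $p$ is unchanged, so $\xi_{\pi,s}\ge3$ on $B_1(p)$.

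Now we show that $\xi_{\pi,s}$ is continuous on $\mathcal A\times[0,1]$. Let $\pi_j\to\pi$ in $\mathcal A$, and choose a point $x_i$ in each cluster of $\pi$. This cluster equals $\spt\pi\cap B_{2L}(x_i)$, and $\pi(\partial B_{2L}(x_i))=0$. For large $j$, the support of $\pi_j$ meets $B_L(x_i)$, so $\spt\pi_j\cap B_{2L}(x_i)$ is a cluster of $\pi_j$. Its mass and barycenter converge to $m_i$ and $b_i$. The other clusters of $\pi_j$ have total mass tending to zero, so their contribution to $\xi_{\pi_j,s}$ tends to zero in $C^2$, uniformly in $s$. This proves the continuity.

Put $\xi_{\pi,0}=\xi_0$ for all $\pi\in\mathcal P$. Then $(\pi,s)\mapsto\xi_{\pi,s}-\xi_0$ is a continuous map from the closed set $(\mathcal A\times[0,1])\cup(\mathcal P\times\{0\})$ into the normed space $(C_c^\infty(\R^{n+1}),\|\cdot\|_{C^2})$. By Dugundji's theorem \cite{Du}, a continuous map from a closed subset of a metric space into a normed space has a continuous extension. In this way we define $\xi_{\pi,s}$ on all of $\mathcal P\times[0,1]$.

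Admissibility is an open condition and $[0,1]$ is compact. Hence
\[
\mathcal U=\{\pi\in\mathcal P:\xi_{\pi,s}\text{ is admissible for all }s\in[0,1]\}
\]
is an open neighborhood of $\mathcal A$. Choose a continuous function $s:\mathcal P\to[0,1]$ which equals $1$ on $\mathcal A$ and $0$ outside $\mathcal U$. Then $\zeta_\pi:=\xi_{\pi,s(\pi)}$ is admissible for every $\pi$. If $\pi\in\mathcal A$, then some cluster has $m_i\ge1/k$. For this cluster $s_i=1$, and so $\zeta_\pi(b_i)=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We begin with openness. Let $\Om$ be eventually round. Then $Z(\Om)=\{p\}$ and $\ol B_\delta(p)\subset\Om$ for some $\delta>0$. If $\Om^j\to\Om$ in $C^1$, then Lemma \ref{lem-core} (ii) gives $Z(\Om^j)\subset B_\delta(p)\subset\Om^j$ for large $j$. By Theorem \ref{thm-criterion}, these stones are eventually round.

\smallskip

For density it suffices to prove \eqref{eq-main}. Indeed, the implicit function theorem then writes $\{F_j=0\}$ as a normal graph over $\{F=0\}$. The graph functions tend to zero in $C^1$ and are bounded in $C^2$, so they tend to zero in $C^{1,\alpha}$.

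Put $\lambda=(10L)^2\sup|D^2F|>0$, and choose $R_0$ such that $\sup_{|x|\ge R_0}F<0$. For small $\rho>0$, take $\zeta_\pi$ from Lemma \ref{lem-hills} with $R=R_0/\rho$, and define
\[
F_\pi(x)=F(x)+\lambda\rho^2\zeta_\pi(x/\rho).
\]
By \eqref{eq-adm},
\begin{equation}\label{eq-close}
\|F_\pi-F\|_{C^1}\le C(n)\lambda\rho\qquad\text{and}\qquad\sup|D^2F_\pi|\le C(n)\sup|D^2F| .
\end{equation}
If $\rho$ is small, every $F_\pi$ is thus a defining function of a stone in $B_{R_0}$. We claim that there is $\pi\in\mathcal P$ for which one of the following holds:
\begin{itemize}
\item the stone $\{F_\pi>0\}$ is eventually round;
\item $D^2F_\pi$ is negative definite at an extreme point of its core.
\end{itemize}
Given the claim, Proposition \ref{prop-tip} and \eqref{eq-close} yield \eqref{eq-main} as $\rho\to0$.

\smallskip

Suppose that the claim is false. Both alternatives are invariant under dilations, so we may work with the stones
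\[
\Om^\pi:=\rho^{-1}\{F_\pi>0\}=\{f+\zeta_\pi>0\}\subset B_R,\qquad f(x):=\frac{F(\rho x)}{\lambda\rho^2}.
\]
Note that $|D^2f|\le(10L)^{-2}<1/8$. Since the first alternative fails, Theorem \ref{thm-criterion} gives $f+\zeta_\pi\le0$ on $Z(\Om^\pi)$. By Lemma \ref{lem-core} (i), equality holds at the extreme points. Since the second alternative fails, \eqref{eq-adm} shows that $\zeta_\pi<1$ at these points.

Let $\mathcal G$ be the closure in $\mathcal P\times\ol B_R$ of the set
\[
\{(\pi,x):x\text{ is an extreme point of }Z(\Om^\pi)\},
\]
and put $E(\pi)=\{x:(\pi,x)\in\mathcal G\}$. This set is compact and non-empty. By continuity, $f+\zeta_\pi=0$ and $\zeta_\pi\le1$ on $E(\pi)$. If $\pi_j\to\pi$, then $\zeta_{\pi_j}\to\zeta_\pi$ uniformly. As $\{f+\zeta_\pi=0\}$ is a null set, this implies $|\Om^{\pi_j}\triangle\Om^\pi|\to0$. So Lemma \ref{lem-core} (ii) gives $E(\pi)\subset Z(\Om^\pi)$. The core is convex, and hence $f+\zeta_\pi\le0$ on $\conv E(\pi)$. Thus Lemma \ref{lem-gap} applies to $E(\pi)$ for every $\pi$.

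Consider the set-valued map
\[
\pi\longmapsto\{\sigma\in\mathcal P:\spt\sigma\subset E(\pi)\}.
\]
Its values are non-empty and convex. Its graph is closed, because $\mathcal G$ is closed and each point in the support of a limit measure is a limit of points of the supports. By the Kakutani--Fan--Glicksberg theorem \cite{Fa,Gl}, such a map on a compact convex subset of a locally convex space has a fixed point. So there is $\pi\in\mathcal P$ with $\spt\pi\subset E(\pi)$.

Lemma \ref{lem-gap} (ii) shows that $\pi\in\mathcal A$. By Lemma \ref{lem-hills}, some cluster of $\pi$ has $\zeta_\pi(b_i)=4$. But this cluster is a compact subset of $E(\pi)$ of diameter at most $L$, and $b_i$ lies in its convex hull. This contradicts Lemma \ref{lem-gap} (i), and the claim is proved.
\end{proof}

\section{Existence of exceptional stones}\label{sec-exception}

We finish by showing that the extinction point can be forced to jump across a gap in the stone.

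\begin{proof}[Proof of Theorem \ref{thm-exception}]
Let $\e>0$ be small and put $a(s)=\e+(1+s)/2$. Consider the two balls
\[
B_{a(s)}(3e_1)\qquad\text{and}\qquad B_{a(-s)}(-3e_1).
\]
Join them inside $B_9$ by a thin tube whose closure misses the disc $D=\{x_1=0\}\cap\ol B_7$, and round off the corners. We can do this smoothly in $s$, adding volume less than $\e$. The resulting stones $\Om^s$ are diffeomorphic to a ball.

Let $\tilde\Om^s$ be a continuous family sufficiently $C^1$ close to $\Om^s$. Its members lie in $B_{10}\setminus D$ and have volume at least $|B_{1/2}|$. Moreover,
\[
|\tilde\Om^s\setminus\ol B_5|\le C(n)\e\qquad\text{and}\qquad|\tilde\Om^{\pm1}\setminus\ol B_2(\pm3e_1)|\le C(n)\e .
\]
If $\e$ is small in terms of $n$, Lemma \ref{lem-dust} with $t=0$ and $\delta=1$ gives
\[
Z(\tilde\Om^s)\subset B_6\qquad\text{and}\qquad Z(\tilde\Om^{\pm1})\subset B_3(\pm3e_1)\subset\{\pm x_1>0\}.
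\]
Suppose that every $\tilde\Om^s$ is eventually round. Then $Z(\tilde\Om^s)=\{p(s)\}$ with $p(s)\in\tilde\Om^s$, and $p$ is continuous by Lemma \ref{lem-core} (ii). The path $p$ stays in $B_6$ and crosses the hyperplane $\{x_1=0\}$. So $p(s)\in D\cap\tilde\Om^s$ for some $s$, which is impossible.
\end{proof}

\end{document}
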